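\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Compactness for spin equations]{A short proof of compactness for spin equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the compactness theorems of Fan, Jarvis and
Ruan for the $W$-spin equations, using the homogeneity of $W$, the
Cauchy transform and Stokes' formula. Inner and weak compactness are
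proved as originally stated. Strong compactness is proved with its
original exponents whenever coupled variables have equal weights. We
show that those exponents are false in general, already for $D_5$ and
$E_7$, and prove strong compactness with corrected exponents for every
non-degenerate $W$ with weights less than $1/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To count the solutions of a nonlinear elliptic equation, one must first
know how a sequence of solutions can fail to converge. This paper
concerns that question for the spin equations
\[
\bar\partial u_i+\overline{\frac{\partial W}{\partial u_i}}=0,
\qquad i=1,\dots,t.
\]
Here $W$ is a non-degenerate quasi-homogeneous polynomial with weights
$q_1,\dots,q_t$, and the $u_i$ are sections of line bundles on a compact
Riemann surface $\Sigma$ with marked points.

The equation for $W=x^r$ is due to Witten \cite{W}. If all marked points
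are of Neveu--Schwarz type, an integration by parts shows that zero is
the only solution. Fan, Jarvis and Ruan \cite{FJR1} found that Ramond
points allow nonzero solutions, and that regular solutions can converge
to singular ones. They stated three compactness theorems describing
this degeneration. Their argument uses the Lockhart--McOwen theory
\cite{LM} on cylindrical ends, a growth estimate for $W$ obtained by
elimination theory, and pointwise bounds derived from a subharmonic
function. Later compactness results treat other versions of the
equation: with a perturbation and a cylindrical metric \cite{FJR2}, with
a gauge field \cite{TX}, or with boundary conditions \cite{FJY}. We know
of no second proof of the theorems of \cite{FJR1}.

Let $\M_r(\Sigma,W)$ be the space of regular solutions, and let
$\M(\Sigma,W)$ be the space of all solutions, regular or singular. For
regular $u$, let $E(u)$ be the sum of the residues of $W(u)$ at the
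Ramond points. The definitions are recalled in Section \ref{s:setup}.
Put
\[
\delta=\min_i q_i,\qquad q=\max_i q_i .
\]
The first two results are Theorems 1.1 and 1.2 of \cite{FJR1}.

\begin{thm}[\bf Inner compactness]\label{t:inner}
Let $q\le 1/2$. Then $E$ takes its values in $[0,\infty)$. For each
$b\ge0$ the set $E^{-1}([0,b])\subset\M_r(\Sigma,W)$ is compact in
$L^p_1$ for $2\le p<2/(1-\delta)$.
\end{thm}

\begin{thm}[\bf Weak compactness]\label{t:weak}
Let $q<1/2$ and $\epsilon>0$, and let $\Sigma_\epsilon$ be the
complement of the open $\epsilon$-neighborhood of the Ramond points.
The restrictions to $\Sigma_\epsilon$ of the elements of $\M(\Sigma,W)$
form a compact subset of $L^p_1(\Sigma_\epsilon)$ for
$2\le p<2/(1-\delta)$.
\end{thm}

Write $W$ as a sum of polynomials in disjoint sets of variables, with as
many summands as possible, and call the summands \emph{blocks}. Let
$\hat q_i$ be the largest weight in the block containing $x_i$.

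\begin{thm}[\bf Strong compactness]\label{t:strong}
Let $q<1/2$. Then $\M(\Sigma,W)$ is compact in
$L^{p_1}\times\dots\times L^{p_t}$ whenever
\begin{equation}\label{e:range}
0<p_i<\frac{2(1-2\hat q_i)}{q_i}\qquad(i=1,\dots,t).
\end{equation}
For the simple singularities, compactness holds in the following ranges:
\begin{enumerate}
\item $A_{r-1}$, $W=x^r$, $r\ge3$: \ $p<2(r-2)$;
\item $D_{n+1}$, $W=x^n+xy^2$, $n\ge3$: \ $p_1<2$, $p_2<4/(n-1)$;
\item $E_6$, $W=x^3+y^4$: \ $p_1<2$, $p_2<4$;
\item $E_7$, $W=x^3+xy^3$: \ $p_1<2$, $p_2<4$;
\item $E_8$, $W=x^3+y^5$: \ $p_1<2$, $p_2<6$.
\end{enumerate}
\end{thm}

Theorem 1.3 of \cite{FJR1} asserts the range $p_i<2(1-2q_i)/q_i$. This
is \eqref{e:range} for every variable of largest weight in its block. It
is therefore \eqref{e:range} for all variables when $W$ is a sum of
homogeneous blocks, as for $A_{r-1}$, $D_4$, $E_6$ and $E_8$. For the
other variables the asserted range is larger than ours, and it cannot be
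proved in general: it includes $p_1<2(n-2)$ for $D_{n+1}$ and $p_2<5$
for $E_7$, and these claims are false (the first for $n\ge4$).

\begin{thm}[\bf Limits of strong compactness]\label{t:false}
On a sphere with two Ramond points there are spin structures with the
following properties.
\begin{enumerate}
\item For $W=x^n+xy^2$, $n\ge3$, the component $u_1$ is unbounded in
$L^p$ on $\M_r(\Sigma,W)$ for every $p>2$.
\item For $W=x^3+xy^3$, the component $u_2$ is unbounded in $L^p$ on
$\M_r(\Sigma,W)$ for every $p>4$.
\end{enumerate}
\end{thm}

\begin{rem}
The error in \cite{FJR1} lies in the proof of Theorem 6.7, where the
argument of the $i$th component is dilated by a factor depending on
$q_i$. Coupled components of different weights are then evaluated at
different points, so the dilated tuple need not be a solution. By
Theorem \ref{t:false}, the two entries of the list that we have changed
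cannot be increased. For other blocks with unequal weights we do not
determine the best exponents. Formula \eqref{e:range} is not always
optimal: for $E_7$ it gives $p_2<3$, and item (4) needs one more
integration by parts.
\end{rem}

\begin{rem}
Two ideas are taken from \cite{FJR1}: the identity between energy and
residue, which extends Witten's vanishing argument, and testing against
a power of a cut-off function, which is an instance of the method of
\cite{MP}. Lemma \ref{l:growth} contains \cite[Theorem 5.8]{FJR1}, which
later papers such as \cite{FF,FJY} quote from there; we prove it by the
standard scaling argument for weighted homogeneous functions. Part (2)
of Lemma \ref{l:cauchy} and its proof are due to Stein \cite{S}.

The simplification has two sources. First, one inequality for the Cauchy
kernel treats Ramond, Neveu--Schwarz and unmarked points alike, so no
Fredholm theory and no division into cases is needed. Second, a single
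energy bound on $\Sigma_\epsilon$ gives both weak and strong
compactness, so no pointwise a priori estimate is needed. No lemma of
\cite{FJR1} is used. Apart from elementary real analysis and Rellich's
theorem, we quote only the unweighted Calder\'on--Zygmund inequality.
\end{rem}

Section \ref{s:setup} fixes the notation. Section \ref{s:ex} proves
Theorem \ref{t:false} and is not used afterwards. Section \ref{s:dbar}
contains the linear estimate. Theorem \ref{t:inner} is proved in Section
\ref{s:inner}, and Theorems \ref{t:weak} and \ref{t:strong} in Section
\ref{s:all}.

\section{Spin structures and their equations}\label{s:setup}

Throughout, $W\in\C[x_1,\dots,x_t]$ satisfies
$W(\mu^{q_1}x_1,\dots,\mu^{q_t}x_t)=\mu W(x)$ for $\mu>0$, with
$0<q_i\le1/2$. We use non-degeneracy only through the fact that
$\nabla W=(\partial_1W,\dots,\partial_tW)$ has no zero other than the
origin.

\subsection*{Local form of a $W$-spin structure}
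Let $\Sigma$ be a compact Riemann surface with marked points
$z_1,\dots,z_k$, canonical bundle $K$, and a smooth conformal metric
with area form $dA$. We write $|dz|$ for the norm of $dz$; in
\cite{FJR1} it equals $1$ near the marked points. A $W$-spin structure
consists of $t$ orbifold line bundles, together with an isomorphism from
each monomial of $W$ in these bundles to $K(z_1+\dots+z_k)$. Let
$L_1,\dots,L_t$ be their desingularizations, denoted by $|L_i|$ in
\cite{FJR1}. We need only the following local description of these
bundles and their metrics, which is how they are set up in
\cite[\S2]{FJR1}.

Every point is the center of an arbitrarily small coordinate disc
$B=\{|z|<1\}$, with no marked point off the center, carrying holomorphic
frames $e_i$ of $L_i$ and numbers $a_i\in[0,1)$ such that, for
$u_i=f_ie_i$,
\begin{equation}\label{e:chart}
W(u)=W(z^{a_1}f_1,\dots,z^{a_t}f_t)\,\frac{dz}{z},\qquad
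|e_i|=|z|^{a_i-q_i}|dz|^{q_i}.
\end{equation}
The first formula holds for each monomial separately. At an unmarked
point $a_i=q_i$. We call $B$ a \emph{standard disc}. A monomial is
\emph{Ramond} at $z_l$ if $a_i=0$ for all its variables. The point $z_l$
is \emph{Ramond} if some monomial is, and \emph{Neveu--Schwarz}
otherwise. The set of Ramond points is denoted by $R$.

The $L^p$ norms are taken with these metrics. The $L^p_1$ norm of $u_i$
is obtained by summing
\[
\int_B\big(|f_i|^p+|\nabla f_i|^p\big)\,|z|^{p(a_i-q_i)}\,dA
\]
over a finite cover by standard discs and taking the $p$th root.
Derivatives are taken off the marked points. We let $L^p_1$ consist of
all sections of finite norm. (In \cite{FJR1} it is introduced as a
closure of test sections, but the examples and residues there require
the present reading.)

\subsection*{The equations}
Write the first formula of \eqref{e:chart} as $W(u)=F(z,f)\,dz$. The
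$W$-spin equations are
\begin{equation}\label{e:spin}
\partial_{\bar z}f_i+|e_i|^{-2}\,\overline{\partial F/\partial f_i}=0,
\qquad i=1,\dots,t.
\end{equation}
The coefficient $\partial F/\partial f_i$ represents a section
$\partial_iW(u)$ of $K\otimes L_i^{-1}$, and \eqref{e:spin} gives
$|\bar\partial u_i|=|\partial_iW(u)|$.

\begin{df}
A \emph{solution on} an open set $U\subset\Sigma$ is a tuple $u$ with
$u_i\in L^2_{1,\loc}(U)$ and $\partial_iW(u)\in L^2_{\loc}(U)$ that
satisfies \eqref{e:spin} almost everywhere. The solutions on $\Sigma$
form $\M_r(\Sigma,W)$, and the solutions on $\Sigma\setminus R$ form
$\M(\Sigma,W)$.
\end{df}

We shall see in Proposition \ref{p:compact} that $f_i$ is continuous at
the center of a standard disc in $U$ when $a_i=0$. If $V$ is a sum of
some of the monomials of $W$, then $\Res_{z_l}V(u)$ is the sum of the
values at $f(0)$ of those monomials of $V$ that are Ramond at $z_l$. We
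put $E(u)=\sum_{z_l\in R}\Res_{z_l}W(u)$.

On a standard disc with unmarked center, $V(u)=V(f)\,dz$, and
\eqref{e:spin} reads
$\partial_{\bar z}f_i=-|dz|^{-2q_i}\overline{\partial_iW(f)}$. Put
$\varphi_i=|dz|^{q_i}f_i$. By homogeneity,
\begin{equation}\label{e:norms}
|u_i|=|\varphi_i|,\qquad |V(u)|=|V(\varphi)|,\qquad
|\partial_iV(u)|=|\partial_iV(\varphi)|.
\end{equation}
Thus inequalities between these quantities on $\C^t$ carry over to
sections. Wherever the chain rule applies, a solution also satisfies
\begin{equation}\label{e:dV}
d\big(V(u)\big)=-2\sqrt{-1}\,\langle\nabla V(u),\nabla W(u)\rangle\,dA,
\end{equation}
where $\langle\nabla V(u),\nabla W(u)\rangle
=\sum_i\partial_iV(\varphi)\overline{\partial_iW(\varphi)}$.

\section{Two examples}\label{s:ex}

Let $\Sigma=\C\mathbb P^1$ be marked at $0$ and $\infty$. Take trivial
bundles $L_i$ with frames $e_i$ such that $W(u)=W(f)\,dz/z$. Both points
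are Ramond. Put $z=e^{-\tau+\sqrt{-1}\theta}$, choose a smooth function
$\lambda(\tau)>0$ equal to $e^{-|\tau|}$ for $|\tau|\ge1$, and use the
metric $|dz/z|=1/\lambda$. Then $|e_i|=\lambda^{-q_i}$ and
$dA=\lambda^2d\tau\,d\theta$. Note that $\lambda^{-1}\in L^r(\Sigma)$
for all $r<2$. (If a stable curve is wanted, add a third marked point
with $a_i=q_i$ in the flat region. This changes neither the equations
nor the norms.)

For $f$ depending only on $\tau$, equation \eqref{e:spin} becomes
\begin{equation}\label{e:ode}
\dot f_i=2\lambda^{2q_i}\,\overline{\partial_iW(f)}.
\end{equation}
A bounded solution on $\R$ defines an element of $\M_r(\Sigma,W)$,
because $u_i$, its derivative and $\partial_iW(u)$ are then
$O(\lambda^{q_i-1})$. In the time variable
$\int_{-\infty}^\tau\lambda^{2\delta}$, \eqref{e:ode} is an ordinary
differential equation with continuous coefficients on a compact
interval. We may therefore prescribe $f(-\infty)$, and the usual
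continuation and continuous dependence theorems hold on
$[-\infty,\infty]$.

In each example \eqref{e:ode} reduces to a real system for a pair
$(x,y)$. Consider the solution starting at $(0,s)$, $s\ge0$. The set of
$s$ for which it exists on all of $[-\infty,\infty]$ is open in
$[0,\infty)$ and contains $0$. Let $[0,s^*)$ be the component of $0$.
Then
\begin{equation}\label{e:blow}
\sup_\tau\,(|x|+|y|)\longrightarrow\infty\qquad\text{as }s\uparrow s^*.
\end{equation}
This is clear if $s^*=\infty$. If $s^*<\infty$, a bound along a sequence
would bound the solution starting at $(0,s^*)$, which would then be
global.

\begin{ex}[\bf The $D_{n+1}$ equation]\label{x:D}
Let $W=x_1^n+x_1x_2^2$, with weights $1/n$ and $(n-1)/2n$. Substituting
$f=(e^{\pi\sqrt{-1}/n}x,\ e^{-\pi\sqrt{-1}/2n}y)$ gives
\[
\dot x=2\lambda^{2/n}(y^2-nx^{n-1}),\qquad
\dot y=4\lambda^{1-1/n}xy .
\]
Let $0<s<s^*$. Then $y>0$, and $x\ge0$ because $\dot x>0$ wherever
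$x=0$. So $y$ is nondecreasing. Moreover $nx^{n-1}\le y^2$, since $x$
would be decreasing wherever this failed. Hence $x$ is nondecreasing as
well.

Suppose that $\|u_1\|_p$ stays bounded along a sequence $s\uparrow s^*$,
for some $p>2$. Since $|u_1|=\lambda^{-1/n}x$ and $x$ is monotone,
$x(0)$ is bounded. Then $s$ is bounded, because
\[
x(0)\ge\big(s^2-n\,x(0)^{n-1}\big)\int_{-\infty}^0 2\lambda^{2/n}\,d\tau .
\]
By the second equation and H\"older's inequality,
\[
\log\frac{y(\infty)}{s}=4\int_\R\lambda\,|u_1|\,d\tau
=\frac2\pi\int_\Sigma\lambda^{-1}|u_1|\,dA\le C\|u_1\|_p .
\]
So $y$ is uniformly bounded, and hence so is $x$. This contradicts
\eqref{e:blow} and proves Theorem \ref{t:false}(1).
\end{ex}

\begin{ex}[\bf The $E_7$ equation]\label{x:E}
Let $W=x_1^3+x_1x_2^3$, with weights $1/3$ and $2/9$. For real
$f=(x,y)$,
\[
\dot x=2\lambda^{2/3}(3x^2+y^3),\qquad \dot y=6\lambda^{4/9}xy^2 .
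\]
For $0<s<s^*$ both functions are nonnegative and nondecreasing. Put
$Y=|u_2|=\lambda^{-2/9}y$, and suppose that $\|u_2\|_p$ stays bounded
along a sequence $s\uparrow s^*$, for some $p>4$. The two integrals
\[
6\int_\R\lambda^{4/9}x\,d\tau=\frac1s-\frac1{y(\infty)},\qquad
\int_\R\lambda Y^2\,d\tau=\frac1{2\pi}\int_\Sigma\lambda^{-1}|u_2|^2\,dA
\]
are then bounded, and by monotonicity so are $x(1)$ and $y(1)$. For
$\tau\ge1$ the function $\lambda$ decreases, and $Z=\lambda^{1/9}y$
satisfies
\[
\dot x=6\lambda^{2/3}x^2+2\lambda Y^2Z,\qquad
\dot Z\le6\lambda Y^2x .
\]
Hence $\frac{d}{d\tau}\log(x+Z)\le6\lambda^{4/9}x+6\lambda Y^2$, so $x$
and $Z$ are uniformly bounded for $\tau\ge1$. Finally
$\frac{d}{d\tau}\log y=6\lambda^{1/3}xZ$, so $y$ is uniformly bounded.
This contradicts \eqref{e:blow} and proves Theorem \ref{t:false}(2).
\end{ex}

\section{The $\bar\partial$ operator with a power weight}\label{s:dbar}

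In this section norms and integrals are Euclidean. We use the
Calder\'on--Zygmund inequality in the following form (\cite{CZ}; see
\cite[Chapter V]{A}). For $h\in C_0^\infty(\C)$, the $z$-derivative of
$\frac1{\pi z}*h$ is
\[
Sh(z)=-\frac1\pi\,\mathrm{p.v.}\!\int\frac{h(w)}{(z-w)^2}\,dA(w),
\]
and $\|Sh\|_p\le C_p\|h\|_p$ for $1<p<\infty$.

\begin{lm}\label{l:cauchy}
Let $0\le a<1$, $0<\kappa\le1/2$ and $c=a-\kappa$. Let $f$ have compact
support in the unit disc $B$, with $|z|^cf$ and $|z|^c\nabla f$ in
$L^2(B\setminus\{0\})$. Put $g=|z|^c\partial_{\bar z}f$. Then:
\begin{enumerate}
\item $\|\,|z|^af\|_s\le C_s\|g\|_2$ for $1\le s<\infty$;
\item $\|\,|z|^c\nabla f\|_p\le C_p\|g\|_p$ for $2\le p<2/\kappa$;
\item if $g\in L^p$ for some $p>2$, then $|z|^af$ is continuous on $B$,
and it vanishes at $0$ if $a>0$.
\end{enumerate}
\end{lm}

\begin{proof}
Since $|z|^{-c}\in L^2(B)$, both $f$ and $\nabla f$ are integrable. A
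point is removable for such functions, as one sees by restricting to
horizontal and vertical lines. So $\partial_{\bar z}f=|z|^{-c}g$ as
distributions on $\C$, and
\[
f(z)=Tg(z):=\frac1\pi\int_B\frac{|w|^{-c}g(w)}{z-w}\,dA(w).
\]
The map $T\colon L^2(B)\to L^1(B)$ is continuous. It therefore suffices
to estimate $Tg$ on $B$ for $g\in C_0^\infty(B\setminus\{0\})$, in which
case $Tg$ is smooth.

Since $0\le a<1$, we have $(|z|/|w|)^a\le1+|z-w|/|w|$. For $w\in B$
this gives
\begin{equation}\label{e:kernel}
\frac{|z|^a\,|w|^{-c}}{|z-w|}\le\frac1{|z-w|}+\frac1{|w|^{1-\kappa}} .
\end{equation}
The last term is in $L^2(B)$, and $1/|w|$ is locally in $L^r$ for all
$r<2$. Young's convolution inequality now gives (1), and also
$\sup_B|z|^a|Tg|\le C\|g\|_p$ for $p>2$. In the situation of (3),
$|z|^af$ is thus a uniform limit of functions $|z|^aTg_n$ with $Tg_n$
smooth. This proves (3).

For (2) it remains to estimate $\partial_zTg=S(|w|^{-c}g)$. The
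substitution $w=z\zeta$ gives
\[
\big|\,|z|^c\partial_zTg(z)-Sg(z)\big|\le
\frac1\pi\int_\C\frac{\big||\zeta|^{-c}-1\big|}{|1-\zeta|^2}\,
|g(z\zeta)|\,dA(\zeta).
\]
By Minkowski's inequality, the $L^p$ norm of the right side is at most
\[
\frac{\|g\|_p}{\pi}\int_\C\frac{\big||\zeta|^{-c}-1\big|}{|1-\zeta|^2}\,
|\zeta|^{-2/p}\,dA(\zeta).
\]
This integral converges at $1$ because the numerator is $O(|1-\zeta|)$,
at $0$ because $c<1$ and $p\ge2$, and at infinity because
$c\ge-\kappa>-2/p$.
\end{proof}

\section{Inner compactness}\label{s:inner}

From now on, $C$ denotes constants that do not depend on the solution or
on $\epsilon$. For $x\in\C^t$ put $\rho(x)=\max_i|x_i|^{1/q_i}$, and
likewise $\rho(u)=\max_i|u_i|^{1/q_i}$.

\begin{lm}\label{l:growth}
On $\C^t$ we have
\[
|W|\le C\rho,\qquad |\partial_iW|\le C\rho^{1-q_i},\qquad
\rho^{1-q}\le C(1+|\nabla W|).
\]
By \eqref{e:norms}, the same inequalities hold for sections.
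\end{lm}

\begin{proof}
Write $x_i=\rho^{q_i}y_i$, with $y$ in the compact set $\{\rho=1\}$.
Then $W(x)=\rho W(y)$ and
$\partial_iW(x)=\rho^{1-q_i}\partial_iW(y)$, which gives the first two
inequalities. If $\rho\ge1$, then
$|\nabla W(x)|\ge\rho^{1-q}|\nabla W(y)|$, and $|\nabla W(y)|$ has a
positive lower bound by non-degeneracy.
\end{proof}

We use twice the following consequence of Egorov's theorem and
H\"older's inequality.
\begin{itemize}
\item[$(*)$] On a set of finite area, a sequence that converges almost
everywhere and is bounded in $L^{p'}$ converges in $L^p$ for $0<p<p'$.
\end{itemize}

\begin{prop}\label{p:compact}
Let $U\subset\Sigma$ be open.
\begin{enumerate}
\item Let $u$ be a solution on $U$. Then $\rho(u)\in L^s_{\loc}(U)$ for
all $s<2$. On a standard disc in $U$, each $|z|^{a_i}f_i$ is continuous,
and it vanishes at the center if $a_i>0$.
\item Let $u^n$ be solutions on $U$ with $\nabla W(u^n)$ bounded in
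$L^2_{\loc}(U)$. Then there is a solution $u$ on $U$ such that, along a
subsequence, $u^n\to u$ almost everywhere, $u_i^n\to u_i$ in
$L^p_{1,\loc}(U)$, and $\partial_iW(u^n)\to\partial_iW(u)$ in
$L^p_{\loc}(U)$, for all $2\le p<2/(1-q_i)$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider a sequence as in (2); a constant sequence will give (1). Take a
standard disc $B$ with closure in $U$, and $\eta\in C_0^\infty(B)$ equal
to $1$ near the center. We apply Lemma \ref{l:cauchy} to $\eta f_i^n$,
with $a=a_i$ and $\kappa=q_i$. By the equation, the corresponding
function $g_i^n$ satisfies
\begin{equation}\label{e:g}
|g_i^n|\le C\big(|\partial_iW(u^n)|+|u_i^n|\big).
\end{equation}
Since $q_i\le1-q$, Lemma \ref{l:growth} gives
$|u_i^n|\le C(1+|\nabla W(u^n)|)$. So $g_i^n$ is bounded in $L^2$.

By Lemma \ref{l:cauchy}(1), the functions $|z|^{q_i}|u_i^n|$, and hence
$|z|\rho(u^n)$, are bounded near the center in every $L^s$ with
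$s<\infty$. As $1/|z|\in L^s(B)$ for all $s<2$, H\"older's inequality
shows that $\rho(u^n)$ is bounded in $L^s_{\loc}(U)$ for all $s<2$. Both
$|u^n_i|$ and $|\partial_iW(u^n)|$ are at most
$C(1+\rho(u^n))^{1-q_i}$. Therefore
\begin{equation}\label{e:higher}
u_i^n\ \text{ and }\ \partial_iW(u^n)\ \text{ are bounded in }
L^p_{\loc}(U)\ \text{ for all }p<\frac2{1-q_i}.
\end{equation}
Now (1) follows from \eqref{e:g} and Lemma \ref{l:cauchy}(3).

By Lemma \ref{l:cauchy}(2), $u^n$ is bounded in $L^2_{1,\loc}(U)$.
Rellich's theorem, applied off the marked points, gives a subsequence
converging almost everywhere to some $u$. By $(*)$, the sequences in
\eqref{e:higher} converge in $L^p_{\loc}(U)$ to $u_i$ and
$\partial_iW(u)$ for all $p<2/(1-q_i)$. Finally,
$2/(1-q_i)\le2/q_i$, so Lemma \ref{l:cauchy}(2) applies to
$\eta(f_i^n-f_i^m)$ and gives
\[
\big\|\,|z|^{a_i-q_i}\nabla\big(\eta(f_i^n-f_i^m)\big)\big\|_p\le
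C\|\partial_iW(u^n)-\partial_iW(u^m)\|_{L^p(B)}
+C\|u_i^n-u_i^m\|_{L^p(B)} .
\]
Thus $u_i^n\to u_i$ in $L^p_{1,\loc}(U)$, and $u$ satisfies
\eqref{e:spin}.
\end{proof}

\begin{lm}\label{l:stokes}
Let $u$ be a solution on $U$, let $\chi\in C^1_0(U)$, and let $V$ be a
sum of some of the monomials of $W$. Then
\[
\int\chi\,\langle\nabla V(u),\nabla W(u)\rangle\,dA
=\pi\sum_{z_l\in R\cap U}\chi(z_l)\Res_{z_l}V(u)
+\frac1{2\sqrt{-1}}\int d\chi\wedge V(u).
\]
\end{lm}

\begin{proof}
Homogeneity gives $|V|\le C\rho$ and $|\partial_iV|\le C\rho^{1-q_i}$,
so the integrals converge by Proposition \ref{p:compact}(1). Off the
marked points, $u$ is continuous with locally square integrable
derivatives, so \eqref{e:dV} holds. Apply Stokes' formula to
$\chi V(u)$ outside discs of radius $r$ about the marked points. Near
$z_l$ we have $V(u)=V(z^{a_1}f_1,\dots,z^{a_t}f_t)\,dz/z$. By
Proposition \ref{p:compact}(1), a Ramond monomial tends to its value at
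$f(0)$ as $z\to0$, and every other monomial tends to zero. The boundary
term at $z_l$ therefore tends to
$-2\pi\sqrt{-1}\,\chi(z_l)\Res_{z_l}V(u)$, which is zero unless
$z_l\in R$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:inner}]
Lemma \ref{l:stokes} with $U=\Sigma$, $\chi=1$ and $V=W$ gives
\[
\pi E(u)=\|\nabla W(u)\|_2^2\ge0 .
\]
By Proposition \ref{p:compact}(2), any sequence in $E^{-1}([0,b])$ has a
subsequence converging to a regular solution $u$ in $L^p_1$, for all
$2\le p<2/(1-\delta)$. Since $\nabla W(u^n)\to\nabla W(u)$ in $L^2$, we
have $E(u)\le b$.
\end{proof}

\section{Compactness of the space of all solutions}\label{s:all}

Assume now that $q<1/2$. For $0<\epsilon\le1$ choose a smooth function
$0\le\psi\le1$ that equals $1$ on $\Sigma_\epsilon$, is supported in
$\Sigma_{\epsilon/2}$, and satisfies $|d\psi|\le C/\epsilon$. The set
$\Sigma\setminus\Sigma_\epsilon$ has area at most $C\epsilon^2$, so
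$\int|d\psi|^m\,dA\le C\epsilon^{2-m}$ for each fixed $m$. (If $R$ is
empty, then $\Sigma_\epsilon=\Sigma$ and $\psi=1$.)

\begin{lm}\label{l:energy}
Let $m=2(1-q)/(1-2q)$. For every $u\in\M(\Sigma,W)$ and
$0<\epsilon\le1$, the function $G=1+|\nabla W(u)|$ satisfies
\[
\int_{\Sigma_\epsilon}G^2\,dA\le C\epsilon^{2-m}.
\]
The same holds with $W$ replaced by one of its blocks and $q$ by the
largest weight of that block.
\end{lm}

\begin{proof}
By Lemma \ref{l:growth}, $|W(u)|\le CG^{1/(1-q)}=CG^{2(m-1)/m}$. Lemma
\ref{l:stokes} with $U=\Sigma\setminus R$, $V=W$ and $\chi=\psi^m$,
followed by Young's inequality, gives
\[
\int\psi^mG^2\le C+C\int|d\psi|\,(\psi^mG^2)^{(m-1)/m}
\le C+\frac12\int\psi^mG^2+C\int|d\psi|^m .
\]
The left side is finite and $m>2$, so the estimate follows. For a block
$V$ we have $\langle\nabla V,\nabla W\rangle=|\nabla V|^2$, and $V$ is
non-degenerate in its own variables, so the same proof applies.
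\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:weak}]
By Lemma \ref{l:energy}, Proposition \ref{p:compact}(2) applies on
$U=\Sigma\setminus R$ to every sequence in $\M(\Sigma,W)$. A subsequence
converges to an element of $\M(\Sigma,W)$, almost everywhere and in
$L^p_1(\Sigma_\epsilon)$, for all $\epsilon>0$ and
$2\le p<2/(1-\delta)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:strong}]
By the preceding proof and $(*)$, it suffices to bound $u_i$ in $L^p$,
uniformly on $\M(\Sigma,W)$, for every $p$ in the stated open range.
Suppose that, for some $r,m>0$,
\begin{equation}\label{e:decay}
\int_{\Sigma_\epsilon}|u_i|^r\,dA\le C\epsilon^{2-m}
\qquad(0<\epsilon\le1).
\end{equation}
For $N\ge1$, Chebyshev's inequality with $\epsilon=N^{-r/m}$ gives
\[
\area\{|u_i|>N\}\le C\epsilon^2+CN^{-r}\epsilon^{2-m}\le CN^{-2r/m}.
\]
Hence $u_i$ is bounded in $L^p$ for all $p<2r/m$. Lemmas \ref{l:growth}
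and \ref{l:energy}, applied to the block containing $x_i$, give
\eqref{e:decay} with
\[
r=\frac{2(1-\hat q_i)}{q_i},\qquad
m=\frac{2(1-\hat q_i)}{1-2\hat q_i},\qquad\text{so that}\qquad
\frac{2r}{m}=\frac{2(1-2\hat q_i)}{q_i}.
\]
This proves \eqref{e:range}, and with it every entry of the list except
$p_2<4$ for $E_7$.

For that entry take $V=x_1x_2^3$ and put $H=|u_2|^6+|u_1|^2|u_2|^4$.
Then $H\le C(1+\rho(u))^{14/9}$ is locally integrable off $R$, and
$|V(u)|\le H^{2/3}$. Since $3|u_2|^3\le8|u_2|^4+1$,
\[
\operatorname{Re}\langle\nabla V(u),\nabla W(u)\rangle
\ge|u_2|^6-3|u_1|^2|u_2|^3+9|u_1|^2|u_2|^4\ge H-|u_1|^2 .
\]
Lemma \ref{l:stokes} with $\chi=\psi^3$ and Young's inequality give, as
before,
\[
\int\psi^3H\le C\int|d\psi|^3+C\int\psi^3|u_1|^2 .
\]
Here $q=1/3$, so $|u_1|^2\le CG$ by Lemma \ref{l:growth}, and
$\int_{\Sigma_{\epsilon/2}}G^2\le C\epsilon^{-2}$ by Lemma
\ref{l:energy}. By the Cauchy--Schwarz inequality, the right side is at
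most $C\epsilon^{-1}$. Thus $u_2$ satisfies \eqref{e:decay} with $r=6$
and $m=3$, and $2r/m=4$.
\end{proof}

\end{document}
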